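# Heat kernels of matrix oscillators: from the quantum Rabi model to the non-commutative harmonic oscillator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reyes-Bustos and Wakayama expressed the heat kernel of the quantum Rabi model as a series of iterated integrals of elementary functions. We prove such a formula for every positive elliptic Hamiltonian of degree two with matrix coefficients, for any number of levels and modes. In particular we obtain the heat kernel and partition function of the non-commutative harmonic oscillator. For the whole class we show that the small-time expansions converge and that the partition function satisfies a reflection formula. This proves the Kimoto–Wakayama conjecture on the quasi-partition function, and we find the exact radius of convergence of their series.

## 1. Introduction

### Known results

Reyes-Bustos and Wakayama [1, Theorem 4.2] computed the heat kernel of the quantum Rabi model (QRM)
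$$a^\dagger a+g(a+a^\dagger)\sigma_x+\Delta\sigma_z .$$
It is a power series in $\Delta$ whose $n$-th coefficient is an elementary function integrated over an $n$-simplex. Reyes-Bustos [3] extended this to the asymmetric model, which has an extra term $\epsilon\sigma_x$. In both cases the partition function is meromorphic at $t=0$ [2, 3].

The paper [1] notes that no such formula is known for the non-commutative harmonic oscillator (NCHO) of Parmeggiani and Wakayama,
$$Q=\begin{pmatrix}\alpha&0\\0&\beta\end{pmatrix}\frac{x^2-\partial_x^2}{2}+\begin{pmatrix}0&-1\\1&0\end{pmatrix}\Big(x\partial_x+\frac12\Big),\qquad \alpha,\beta>0,\quad \alpha\beta>1 .$$
The best results I know of are the following.

- Hiroshima and Shirai [4] gave Feynman–Kac formulas for the NCHO and the two-photon Rabi model.
- Ichinose and Wakayama [5] obtained an *asymptotic* small-time expansion of $Z_Q(t)=\operatorname{Tr}e^{-tQ}$, and hence the continuation of the spectral zeta function $\zeta_Q$. See [10, 11] for more general systems.
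- Integral formulas are known for $\zeta_Q(2),\zeta_Q(3),\dots$; see [6–9].

Kimoto and Wakayama [7, §5] built a *quasi-partition function* from the values of $\zeta_Q$ at non-positive integers and conjectured that it equals $Z_Q$. Finding an explicit formula for $Z_Q$ is still described as open in November 2026 [9, §6].

### What is new

1. Theorem 1 extends the formula of [1, 3] to all positive elliptic matrix Hamiltonians of degree two. The coefficient matrices need not commute, and no coupling need be small.
2. Corollary 2 gives the heat kernel and partition function of the NCHO for all $\alpha\beta>1$ and $t>0$.
3. Theorem 3 shows that the small-time expansions converge, and gives a reflection formula.
4. Theorem 4 and Corollary 5 prove the Kimoto–Wakayama conjecture with the exact radius of convergence.

### Credit for methods

We use the Dyson–Phillips expansion and the calculus of Gaussian kernels [12]. Simplifying the NCHO by a non-unitary congruence is a known device [4, 6], and the known formulas for $\zeta_Q(n)$ use the same expansion parameter as ours. Section 6 uses Ovsyannikov's method of scales of Banach spaces. Section 7 uses a first-order realization of $\mathfrak{sl}_2$, in the spirit of Ochiai [13]. Reflection symmetry of exactly computable partition functions was observed in [14].

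## 2. Results

Write $X=(x,\xi)\in\mathbb R^{2d}$, $\hat X=(x,-i\nabla_x)$ and $J=\begin{pmatrix}0&I\\-I&0\end{pmatrix}$, so that $[\hat X_a,\hat X_b]=iJ_{ab}$. For an $N\times N$ matrix polynomial $p(X)$, let $p^w$ be its Weyl (symmetric) quantization.

A **matrix oscillator** is an operator $H=h^w$ on $L^2(\mathbb R^d;\mathbb C^N)$ with $h=h_2+h_1+h_0$, where $h_l$ is Hermitian and homogeneous of degree $l$, and
$$h_2(X)>0\quad\text{for }X\ne0 .$$
Let $K(t;x,y)$ be the kernel of $e^{-tH}$, and let $Z_h(t)=\operatorname{Tr}e^{-tH}$.

### Splittings

A **splitting** of $h$ is a decomposition
$$A^{-1/2}hA^{-1/2}=q+v,\qquad q=\sum_j q^{j}\,\Pi_j,\qquad q^{j}(X)=\tfrac12(X-m_j)\cdot P_j(X-m_j)+e_j .$$
Here $A>0$ is a constant matrix and the $\Pi_j$ are orthogonal projections with sum $I$. The $P_j$ are real positive definite, $m_j\in\mathbb R^{2d}$ and $e_j\in\mathbb R$. With $q_2,v_2$ denoting the quadratic parts, put
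$$\kappa=I-A^{-1},\qquad \rho_1=\max_{|X|=1}\|q_2^{-1/2}v_2\,q_2^{-1/2}\|,\qquad \rho=\sqrt{\rho_1^2+\|\kappa\|^2}.$$

*Every matrix oscillator has a splitting with $\rho<1$.* Indeed, suppose $c_1|X|^2\le h_2\le c_2|X|^2$ with $c_1>0$. Take $A=I$ and $q=\frac12(c_1+c_2)|X|^2I$. Then $\rho\le(c_2-c_1)/(c_2+c_1)$.

### The integrand

Put $S_j(s)=\exp(-isP_jJ)$ and $\mu_j=iJm_j$. Fix a word $\mathbf j=(j_0,\dots,j_n)$, times $s\in[0,\infty)^{n+1}\setminus\{0\}$, and vectors $\eta_1,\dots,\eta_n\in\mathbb C^{2d}$. Set $\eta_0=0$, $S^{(0)}=I$ and
$$S^{(k)}=S_{j_0}(s_0)\cdots S_{j_{k-1}}(s_{k-1}),\qquad S=S^{(n+1)}=\begin{pmatrix}S_{11}&S_{12}\\ ib&S_{22}\end{pmatrix}.$$
The block $b$ is invertible (Lemma 6). Define
$$G_S(x,y)=\det(2\pi b)^{-1/2}\exp\Big(-\tfrac12x\cdot S_{11}b^{-1}x+y\cdot b^{-1}x-\tfrac12y\cdot b^{-1}S_{22}y\Big).\tag{1}$$
Dot products are bilinear. The square root is the one that is continuous in $s$ and whose argument tends to $0$ as $s\to0$.

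For $0\le k\le n$ put
$$\theta_{3k}=S^{(k)}\eta_k,\qquad\theta_{3k+1}=S^{(k)}\mu_{j_k},\qquad\theta_{3k+2}=-S^{(k+1)}\mu_{j_k}.$$
Write $\sum_l\theta_l=\Theta=(\Theta',\Theta'')\in\mathbb C^d\times\mathbb C^d$, and define
$$\Gamma_{\mathbf j}(s,\eta;x,y)=\exp\Big(-\sum_ks_ke_{j_k}+\frac i2\sum_{l<l'}\theta_l\cdot J\theta_{l'}+\Theta'\cdot x-\frac i2\Theta'\cdot\Theta''\Big)\,G_S(x-i\Theta'',y).\tag{2}$$
Let $\Sigma_n(t)=\{s_k\ge0,\ s_0+\dots+s_n=t\}$, with measure $ds=ds_1\cdots ds_n$. For $n=0$, integration means evaluation at $s_0=t$.

**Theorem 1.** *Let $H$ be a matrix oscillator, and fix a splitting with $\rho<1$. Put $L_k=\kappa\,\partial_t-v(\partial_{\eta_k})$ and*
$$K_n(t;x,y)=\sum_{j_0,\dots,j_n}\Pi_{j_0}L_1\Pi_{j_1}\cdots L_n\Pi_{j_n}\int_{\Sigma_n(t)}\Gamma_{\mathbf j}(s,\eta;x,y)\,ds\;\Big|_{\eta=0}.\tag{3}$$
*Then for all $t>0$,*
$$K(t;x,y)=A^{-1/2}\sum_{n\ge0}K_n(t;x,y)\,A^{-1/2}.$$
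*For every $r>\rho$, each Schwartz seminorm of $K_n(t;\cdot,\cdot)$ is $O(r^n)$, locally uniformly in $t>0$.*

After rescaling $\Sigma_n(t)$ to $\Sigma_n(1)$, all derivatives in (3) can be taken under the integral. So $K_n$ is an elementary function integrated over an $n$-simplex, as in [1]. If $A=I$ and $v$ is constant, there are no derivatives at all. Section 5 recovers the series of [1, 3] in this way.

For the NCHO put
$$\kappa_0=\frac{\alpha-\beta}{\alpha+\beta},\qquad\Omega=\frac{2\sqrt{\alpha\beta(\alpha\beta-1)}}{\alpha+\beta},$$
$$S_\pm(s)=\cosh(\Omega s)\,I+\frac{i\sinh(\Omega s)}{\sqrt{\alpha\beta-1}}\begin{pmatrix}\pm1&-\sqrt{\alpha\beta}\\ \sqrt{\alpha\beta}&\mp1\end{pmatrix}.$$
Let $\mathbf S_n^\pm(s)=S_\pm(s_0)S_\mp(s_1)S_\pm(s_2)\cdots$ be the alternating product of $n+1$ factors.

**Corollary 2.** *For all $\alpha,\beta>0$ with $\alpha\beta>1$ and all $t>0$,*
$$K_Q(t;x,y)=(I-\kappa_0\sigma_z)^{1/2}\Bigg[\sum_{n\ge0}\kappa_0^n\sum_\pm\frac{I\pm\sigma_y}2\,\sigma_z^n\,\frac{\partial^n}{\partial t^n}\int_{\Sigma_n(t)}G_{\mathbf S_n^\pm(s)}(x,y)\,ds\Bigg](I-\kappa_0\sigma_z)^{1/2},$$
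$$Z_Q(t)=\frac1{\sinh(\Omega t/2)}+t\sum_{m\ge1}\frac{\kappa_0^{2m}}m\,\frac{d^{2m}}{dt^{2m}}\int_{\Sigma_{2m-1}(t)}\frac{ds}{\sqrt{\operatorname{tr}\mathbf S_{2m-1}^+(s)-2}} .$$

### Analytic structure

Define the dual symbol
$$h^\vee(x,\xi)=h_2(x,-\xi)+i\,h_1(x,-\xi)-h_0 .$$

**Theorem 3.** *Let $h_2(X)$ be positive definite for $X\neq0$, and let $h_1,h_0$ have arbitrary complex matrix coefficients. There are constants $T,c,C>0$ with the following properties.*

*(a) For $0<t<T$ and all $x,y$,*
$$K(t;x,y)=t^{-d/2}\sum_{l\ge0}t^{l/2}F_l\Big(\sqrt t\,\frac{x+y}2,\frac{x-y}{\sqrt t}\Big),\qquad\|F_l(p,p')\|\le CT^{-l/2}e^{-c(|p|^2+|p'|^2)}.$$

*(b) The function $t^dZ_h(t)$ extends holomorphically to $\mathbb C\setminus\{i\tau:\tau\in\mathbb R,\ |\tau|\ge T\}$, and*
$$Z_h(-t)=(-1)^dZ_{h^\vee}(t).\tag{4}$$

**Theorem 4.** *Let $H$ be a matrix oscillator with $d=1$ and $h_1=0$. Then Theorem 3(b) holds with $T$ equal to*
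$$T_*=\operatorname{Area}\{X\in\mathbb R^2:\|h_2(X)\|\le1\}.$$
*If the largest eigenvalue of $h_2(X)$ is simple for all $X\ne0$, the Taylor series of $tZ_h(t)$ at $0$ has radius of convergence exactly $T_*$.*

**Corollary 5 (the Kimoto–Wakayama conjecture).** *Near $t=0$,*
$$Z_Q(t)=\frac{\operatorname{Res}_{s=1}\zeta_Q(s)}t+\sum_{l\ge0}(-1)^l\frac{\zeta_Q(-l)}{l!}\,t^l .$$
*Thus the quasi-partition function on the right converges near $0$ and continues analytically to $Z_Q$. For $\alpha\ne\beta$ its radius of convergence is exactly*
$$\int_0^{2\pi}\frac{2\,d\theta}{\alpha+\beta+\sqrt{(\alpha-\beta)^2+4\sin^2\theta}} .$$

For $\alpha=\beta$, Corollary 2 gives the radius $2\pi/\sqrt{\alpha^2-1}$, whereas the integral is less than $2\pi/\alpha$. The radius is therefore discontinuous at $\alpha=\beta$.

## 3. Preliminaries

Let $\mathcal B^k$ be the Hilbert scale with norms $\|(1+|x|^2-\nabla^2)^{k/2}f\|$. Its intersection is the Schwartz space $\mathcal S$. If $\deg p\le2$, then $p^w:\mathcal B^{k+2}\to\mathcal B^k$ is bounded.

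We use two standard facts from the global calculus [10; 15, Ch. IV]. Suppose that $p_2(X)+p_2(X)^*>0$ for $X\neq0$.

- **(G)** Gårding's inequality holds: $\operatorname{Re}\langle p^wf,f\rangle\ge c\|f\|_{\mathcal B^1}^2-C\|f\|^2$, with $c>0$.
- **(E)** If $k\ge0$, $f\in L^2$ and $p^wf\in\mathcal B^k$, then $f\in\mathcal B^{k+2}$ and $\|f\|_{\mathcal B^{k+2}}\le C_k(\|p^wf\|_{\mathcal B^k}+\|f\|)$.

The estimate in (E) is stable under small changes of $p$, so it is uniform on compact sets of such $p$.

It follows that a matrix oscillator is self-adjoint on $\mathcal B^2$, is bounded below and has compact resolvent. Its semigroup is strongly continuous on each $\mathcal B^{2k}$, $k\in\mathbb Z$, and has a Schwartz kernel for $t>0$.

In the setting of Theorem 3, the numerical range of $h^w$ lies in a region $|\operatorname{Im}\lambda|\le C(\operatorname{Re}\lambda+C)^{1/2}$. Hence $e^{-th^w}$ is a holomorphic semigroup on $\operatorname{Re}t>0$. By (E), applied to $h^w$ and its adjoint, it has a Schwartz kernel and $Z_h$ is holomorphic there.

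Let $\mathcal G\subset\mathcal S$ be the dense subspace spanned by polynomials times Gaussians $e^{-x\cdot Mx/2+l\cdot x}$, where $\operatorname{Re}M>0$. For $\eta=(\eta',\eta'')\in\mathbb C^{2d}$, define on $\mathcal G$
$$W(\eta)f(x)=e^{\eta'\cdot x-\frac i2\eta'\cdot\eta''}f(x-i\eta'').$$
This is an entire $\mathcal S$-valued function of $\eta$, with Taylor series $\sum_k(\eta\cdot\hat X)^kf/k!$. We have
$$W(\eta)W(\theta)=e^{\frac i2\eta\cdot J\theta}W(\eta+\theta),\qquad v^w=v(\partial_\eta)W(\eta)|_{\eta=0}.\tag{5}$$

**Lemma 6.** *The block $b$ is invertible, and $\Gamma_{\mathbf j}$ is the kernel of*
$$e^{-s_0(q^{j_0})^w}\,W(\eta_1)\,e^{-s_1(q^{j_1})^w}\cdots W(\eta_n)\,e^{-s_n(q^{j_n})^w}.$$
*It is a smooth function of $(s,\eta)$ with values in $\mathcal S(\mathbb R^{2d})$.*

*Proof.* Let $O_j=\frac12\hat X\cdot P_j\hat X$. Since $[O_j,\eta\cdot\hat X]=(iP_jJ\eta)\cdot\hat X$, the operator $G=e^{-s_0O_{j_0}}\cdots e^{-s_nO_{j_n}}$ satisfies
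$$G\,(\eta\cdot\hat X)=(S\eta\cdot\hat X)\,G.\tag{6}$$
It is injective and has a Schwartz kernel $G(x,y)$. For this kernel, (6) reads
$$yG=S_{11}^TxG+b^T\nabla_xG,\qquad i\nabla_yG=S_{12}^TxG-iS_{22}^T\nabla_xG .$$
If $bu=0$ with $u\ne0$, the first equation gives $(u\cdot y-S_{11}u\cdot x)G=0$. This forces $G=0$, which is impossible. So $b$ is invertible.

Integrate the two equations along rays, first in $y$ at $x=0$ and then in $x$. This shows that $G(x,y)$ is the exponential in (1) times a constant $C(s)\neq0$, which is continuous in $s$.

To find $C$, write $P_{j_0}$ in blocks $P_{kl}$. Evaluating $\partial_{s_0}G=-O_{j_0}G$ at $x=y=0$ gives
$$\partial_{s_0}\log C=\tfrac i2\operatorname{tr}P_{12}-\tfrac12\operatorname{tr}(P_{22}S_{11}b^{-1}).$$
Also $\partial_{s_0}b=-iP_{21}b+P_{22}S_{11}$. Hence $C\det(2\pi b)^{1/2}$ does not depend on $s_0$. Letting $s_0\to0$ repeatedly reduces us to a single factor. In that case $b=s_0P_{22}+O(s_0^2)$ and $(Gf)(0)\to f(0)$ as $s_0\to0$, so the constant is $1$. Thus $G(x,y)=G_S(x,y)$.

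In particular $G$ preserves $\mathcal G$. Summing the Taylor series and using (6) gives $GW(\eta)=W(S\eta)G$. The unitary operator $W(\mu_j)$ conjugates $\hat X$ to $\hat X-m_j$, so
$$e^{-s(q^j)^w}=e^{-se_j}\,W(\mu_j)\,e^{-sO_j}\,W(-\mu_j).$$
Substitute this into the product and move every $W$ to the left. The result is
$$e^{-\sum s_ke_{j_k}}\,W(\theta_0)\cdots W(\theta_{3n+2})\,G,$$
whose kernel is (2) by (5).

Finally, $G_S$ is a Schwartz function, so its exponent has negative definite real part. All coefficients in (2) are smooth in $(s,\eta)$, which gives the last claim. ∎

## 4. Proof of Theorem 1

Put $H_0=q^w$, $V=v^w$ and $R_0(z)=(H_0+z)^{-1}$. We expand the inverse of
$$A^{-1/2}(H+z)A^{-1/2}=(H_0+z)-(z\kappa-V).\tag{7}$$
The perturbation can have the same order as the main term, so the usual factorial bound for the Dyson series is unavailable. We prove a geometric bound on a sector instead.

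**Step 1: a resolvent bound.** We may assume $\rho<r<1$. Choose $\rho_1'>\rho_1$ and $r'$ with
$$(\rho_1'^2+\|\kappa\|^2)^{1/2}<r'<r .$$
By (G), applied to $\rho_1'q\pm v$, we have $\pm V\le\rho_1'H_0+C$. The Cauchy–Schwarz inequality then gives
$$|\langle(z\kappa-V)f,g\rangle|\le\|M_z^{1/2}f\|\,\|M_z^{1/2}g\|,\qquad M_z=\rho_1'H_0+C+\|\kappa\||z| .$$

Let $\mathcal R=\{|z|\ge R,\ |\arg z|\le\frac\pi2+\delta\}$. For $\lambda\ge0$ and $z\in\mathcal R$,
$$|\lambda+z|^2\ge(1-\sin\delta)(\lambda^2+|z|^2).$$
The operator $H_0$ has only finitely many negative eigenvalues. So for $\delta$ small and $R$ large,
$$\rho_1'\lambda+C+\|\kappa\||z|\le r'|\lambda+z|\qquad(\lambda\in\operatorname{spec}H_0,\ z\in\mathcal R).$$
Therefore $\big\||R_0|^{1/2}(z\kappa-V)|R_0|^{1/2}\big\|\le r'$ on $\mathcal R$. It follows that
$$R_n(z):=R_0\big((z\kappa-V)R_0\big)^n\quad\text{satisfies}\quad\|R_n(z)\|\le C\,r'^{\,n}/|z| .$$
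It also follows that, for $|w|\le1/r$, the series $\sum_n w^nR_n(z)$ is the inverse of
$$H_0+wV+z(I-w\kappa):\mathcal B^1\to\mathcal B^{-1}.$$

Orient $\partial\mathcal R$ upwards and define
$$E_n(t)=\frac1{2\pi i}\int_{\partial\mathcal R}e^{tz}R_n(z)\,dz,\qquad E(w,t)=\sum_nw^nE_n(t).$$
We may take $R>-\inf\operatorname{spec}H$. Then (7) and the spectral theorem give
$$E(1,t)=A^{1/2}e^{-tH}A^{1/2}.$$
Each derivative $\partial_t^mE(w,t)$ is bounded on $L^2$, uniformly for $|w|\le1/r$ and for $t$ in a compact subset of $(0,\infty)$.

**Step 2: convergence of kernels.** Since $\int_{\partial\mathcal R}z^me^{tz}dz=0$, we have
$$(H_0+wV)\,\partial_t^mE=-(I-w\kappa)\,\partial_t^{m+1}E .$$
For $|w|\le1/r$, the Hermitian part of $q_2+wv_2$ is at least $(1-\rho_1/r)q_2>0$. By (E) and induction on $k$, every $\partial_t^mE$ is bounded from $L^2$ to $\mathcal B^{2k}$, with the same uniformity. Cauchy's inequality in $w$ gives
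$$\|E_n(t)\|_{L^2\to\mathcal B^{2k}}\le C_kr^n .$$
Since $R_n(z)^*=R_n(\bar z)$, the operator $E_n(t)$ is self-adjoint. Its matrix entries in the Hermite basis, indexed by multi-indices $\nu,\nu'$, are therefore bounded by $C_kr^n(1+|\nu|+|\nu'|)^{-k}$ for every $k$. This says that its kernel is $O(r^n)$ in $\mathcal S(\mathbb R^{2d})$.

**Step 3: the kernel of $E_n$ is $K_n$.** For $\mathcal I\subset\{1,\dots,n\}$, put $V_k=\kappa$ if $k\in\mathcal I$ and $V_k=-V$ otherwise. Then
$$R_n(z)=\sum_{\mathcal I}z^{|\mathcal I|}R_{\mathcal I}(z),\qquad R_{\mathcal I}=R_0V_1R_0\cdots V_nR_0 .$$
Since $VR_0(z)$ is uniformly bounded on $\mathcal R$, we have $R_{\mathcal I}(z)=O(1/|z|)$ there.

For $f\in\mathcal S$, the function
$$D_{\mathcal I}(t)f=\int_{\Sigma_n(t)}e^{-s_0H_0}V_1e^{-s_1H_0}\cdots V_ne^{-s_nH_0}f\,ds$$
is continuous and exponentially bounded, and its Laplace transform is $R_{\mathcal I}(z)f$. A Laplace transform that is holomorphic and $O(1/|z|)$ on $\mathcal R$ is inverted by integration over $\partial\mathcal R$ [16, Theorem 2.6.1]. Each factor $z$ then becomes $\partial_t$, so
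$$E_n(t)=\sum_{\mathcal I}\partial_t^{|\mathcal I|}D_{\mathcal I}(t).$$
Insert $e^{-sH_0}=\sum_j\Pi_je^{-s(q^j)^w}$, and apply (5) and Lemma 6. This gives (3). The smoothness in Lemma 6 justifies carrying out the integrations and differentiations on the kernels. ∎

## 5. Examples and proof of Corollary 2

Let $d=1$ and $N=2$. Take $\Pi_\pm=\frac12(I\pm\sigma)$, where $\sigma$ is $\sigma_x$ or $\sigma_y$. Suppose that $\kappa=\kappa_0\sigma_z$ with $|\kappa_0|<1$, and that $v=\Delta\sigma_z$. Since $\sigma_z\Pi_\pm=\Pi_\mp\sigma_z$, only the two alternating words contribute to (3):
$$K_n=\sum_\pm\Pi_\pm\sigma_z^n\,(\kappa_0\partial_t-\Delta)^n\int_{\Sigma_n(t)}\Gamma_{(\pm,\mp,\dots)}(s,0;x,y)\,ds.\tag{8}$$

With $\sigma=\sigma_x$ and $\mathsf n=\frac12(x^2+\xi^2-1)$, this covers the following models.

| Model | $H-a^\dagger a-\Delta\sigma_z$ | $\kappa_0$ | $q^\pm$ |
|---|---|---|---|
| (Asymmetric) Rabi | $g(a+a^\dagger)\sigma_x+\epsilon\sigma_x$ | $0$ | $\mathsf n\pm(\sqrt2gx+\epsilon)$ |
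| Two-photon, $g^2<\frac14$ | $g(a^2+a^{\dagger2})\sigma_x$ | $0$ | $\mathsf n\pm g(x^2-\xi^2)$ |
| Rabi–Stark, $\gamma^2<1$ | $g(a+a^\dagger)\sigma_x+\gamma a^\dagger a\,\sigma_z$ | $\gamma$ | $(1-\gamma^2)\mathsf n\pm g\sqrt{2-2\gamma^2}\,x-\gamma\Delta$ |

In the first row, (8) is the $n$-th Taylor term in $\Delta$. It therefore agrees term by term with the series of [1, 3].

For Dicke and finite-mode spin–boson models, diagonalizing the coupling gives a splitting with $A=I$ and constant $v$. For the anisotropic Rabi and linear Jahn–Teller models, the non-commuting linear couplings go into $v$, and $\rho=0$.

*Proof of Corollary 2.* The symbol of $Q$ is $\operatorname{diag}(\alpha,\beta)\frac{x^2+\xi^2}2+\sigma_y\,x\xi$. Take $A^{-1}=I-\kappa_0\sigma_z$ and $\sigma=\sigma_y$. Then $v=0$, $\rho=|\kappa_0|<1$, and
$$q^\pm=\frac{\alpha\beta(x^2+\xi^2)\pm2\sqrt{\alpha\beta}\,x\xi}{\alpha+\beta}.$$
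Here $(-iP_\pm J)^2=\Omega^2I$, which gives the stated matrices $S_\pm$. The formula for $K_Q$ is now (8) with $\Delta=0$.

A Gaussian integration shows that the square of $\int G_{\mathbf S_n^\pm}(x,x)\,dx$ is $(\operatorname{tr}\mathbf S_n^\pm-2)^{-1}$. This integral is the trace of an alternating product of the semigroups of $(q^\pm)^w$. It does not depend on the sign $\pm$, because the Fourier transform exchanges $q^+$ and $q^-$. It is positive, because conjugation by $e^{i\pi a^\dagger a/4}$ removes the $x\xi$ terms and makes all the Mehler kernels positive.

Put $Y_n(t)=\int_{\Sigma_n(t)}(\operatorname{tr}\mathbf S_n^+-2)^{-1/2}ds$. The matrix trace of $(I-\kappa_0\sigma_z)\Pi_\pm\sigma_z^n$ is $1$ for even $n$ and $-\kappa_0$ for odd $n$. Integrating $\operatorname{tr}K_Q(t;x,x)$ term by term gives
$$Z_Q=2Y_0+2\sum_{m\ge1}\kappa_0^{2m}\big(Y_{2m}^{(2m)}-Y_{2m-1}^{(2m-1)}\big).$$

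In $Y_{2m}$ the first and last factors merge under the trace, so
$$Y_{2m}(t)=\int_{\Sigma_{2m-1}(t)}\frac{s_0\,ds}{\sqrt{\operatorname{tr}\mathbf S_{2m-1}^+(s)-2}}=\frac t{2m}\,Y_{2m-1}(t).$$
The last equality uses cyclic symmetry in $s_0,\dots,s_{2m-1}$. Hence
$$Y_{2m}^{(2m)}-Y_{2m-1}^{(2m-1)}=\frac t{2m}Y_{2m-1}^{(2m)}.$$
Since $2Y_0=1/\sinh(\Omega t/2)$, the formula for $Z_Q$ follows. ∎

## 6. Proof of Theorem 3

**Step 1: rescaling.** Put $\mathsf D=\frac i2J\nabla$. As $h$ has degree two, the Weyl symbol of $h^wu^w$ is exactly
$$h\#u=hu+\sum_a(\partial_ah)\,\mathsf D_au+\tfrac12\sum_{a,b}(\partial_a\partial_bh)\,\mathsf D_a\mathsf D_bu .$$
Substitute $u(t,X)=U(t/\varepsilon^2,\varepsilon,\varepsilon X)$ in $\partial_tu=-h\#u$, $u(0)=I$. The function $U(s,\varepsilon,Y)$ must then solve
$$\partial_sU=-(h_2+L_\varepsilon)U,\qquad U|_{s=0}=I,\tag{9}$$
where
$$L_\varepsilon=\varepsilon h_1+\varepsilon^2(h_0+\nabla h_2\cdot\mathsf D)+\varepsilon^3\,\nabla h_1\cdot\mathsf D+\tfrac12\varepsilon^4\sum_{a,b}(\partial_a\partial_bh_2)\,\mathsf D_a\mathsf D_b .$$
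We solve (9) for small *complex* $\varepsilon$ by the series
$$U=\sum_{n\ge0}U_n,\qquad U_n=(-1)^n\int_{\Sigma_n(s)}e^{-s_0h_2}L_\varepsilon e^{-s_1h_2}\cdots L_\varepsilon e^{-s_nh_2}\,ds_1\cdots ds_n.\tag{10}$$
Each $L_\varepsilon$ acts on everything to its right.

**Step 2: convergence.** Let $c_1|X|^2\le h_2(X)\le c_2|X|^2$ with $c_1>0$. For $Y\in\mathbb C^{2d}$ put
$$\phi(Y)=c_1|\operatorname{Re}Y|^2-c_2|\operatorname{Im}Y|^2 .$$
For entire matrix functions $F$ and $s,\delta\in[0,1]$, define
$$\|F\|_{s,\delta}=\sup_{Y\in\mathbb C^{2d}}e^{s\phi(Y)-\delta|Y|^2}\|F(Y)\| .$$
The Hermitian part of $h_2(Y)$ is $h_2(\operatorname{Re}Y)-h_2(\operatorname{Im}Y)\ge\phi(Y)$. Hence
$$\|e^{-s'h_2}F\|_{s+s',\delta}\le\|F\|_{s,\delta}.\tag{11}$$

On a ball of radius $(1+|Y|)^{-1}$ about $Y$, the exponent of the weight varies by a bounded amount. By Cauchy's inequality, a derivative therefore costs at most a factor $C(1+|Y|)$. So does multiplication by a coordinate. For $0<\delta'\le1$ we have $1+|Y|\le2\delta'^{-1/2}e^{\delta'|Y|^2}$. Each term of $L_\varepsilon$ involves at most two such operations, so
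$$\|L_\varepsilon F\|_{s,\delta+\delta'}\le\frac{C|\varepsilon|}{\delta'}\|F\|_{s,\delta}\qquad(|\varepsilon|\le1,\ \delta+\delta'\le1).\tag{12}$$

Let $\delta_0=\min(1,c_1/2)$ and $0<s\le1$. Starting from $\|I\|_{0,0}=1$, apply (11) and (12) with $\delta'=s\delta_0/n$. This gives
$$\|U_n(s)\|_{s,s\delta_0}\le\frac{s^n}{n!}\Big(\frac{C|\varepsilon|n}{s\delta_0}\Big)^n\le\Big(\frac{eC|\varepsilon|}{\delta_0}\Big)^n .$$
Put $\varepsilon_0=\min(1,\delta_0/(2eC))$. For $|\varepsilon|\le\varepsilon_0$, the series (10) converges uniformly in $s\in[0,1]$ and locally uniformly in $Y$. Its sum is holomorphic in $(\varepsilon,Y)$, solves (9), and satisfies
$$\|U(s,\varepsilon,Y)\|\le2\exp\Big(-\tfrac12sc_1|\operatorname{Re}Y|^2+s(c_2+1)|\operatorname{Im}Y|^2\Big).\tag{13}$$

**Step 3: identification.** Fix $0<\varepsilon\le\varepsilon_0$ and define $u(t,X)$ as in Step 1, for $0\le t\le\varepsilon^2$. By (13) and Cauchy's inequality, all $X$-derivatives of $u$ are bounded uniformly in $t$. By the equation, those of $\partial_tu$ and $\partial_t^2u$ are $O(1+|X|^4)$.

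Weyl quantization of such symbols acts continuously on $\mathcal S$ [17, Ch. 4]. So for $f\in\mathcal S$, the function $u(t)^wf$ is a $C^1$ solution in $\mathcal S$ of the heat equation with initial value $f$. By uniqueness it equals $e^{-th^w}f$.

Taking $t=\varepsilon^2$, we find that the Weyl symbol of $e^{-th^w}$ is $U(1,\sqrt t,\sqrt t\,X)$ for $0<t\le T:=\varepsilon_0^2$. Therefore
$$K(t;x,y)=t^{-d/2}F\Big(\sqrt t;\sqrt t\,\frac{x+y}2,\frac{x-y}{\sqrt t}\Big),$$
where
$$F(\varepsilon;p,p')=(2\pi)^{-d}\int e^{ip'\cdot\xi}\,U(1,\varepsilon,(p,\xi))\,d\xi .$$
Shift the contour to $\operatorname{Im}\xi=p'/(2c_2+2)$. Then (13) gives $\|F\|\le Ce^{-c(|p|^2+|p'|^2)}$ for $|\varepsilon|\le\varepsilon_0$. Cauchy's inequality in $\varepsilon$ proves (a).

**Step 4: the trace.** For $0<t<T$ we have $t^dZ_h(t)=f_h(\sqrt t)$, where
$$f_h(\varepsilon)=(2\pi)^{-d}\int_{\mathbb R^{2d}}\operatorname{tr}U(1,\varepsilon,Y)\,dY$$
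is holomorphic for $|\varepsilon|<\varepsilon_0$. Decrease $\varepsilon_0$ so that it serves for $h^\vee$ as well.

The substitution $Y\mapsto-Y$ fixes $h_2$ and turns $L_\varepsilon$ into $L_{-\varepsilon}$. By (10), $f_h$ is even. So $f_h(\varepsilon)=g_h(\varepsilon^2)$, with $g_h$ holomorphic on $|t|<T$.

The substitution $(x,\xi)\mapsto(x,-\xi)$ reverses the sign of $J$. It therefore turns $h_2^\vee$ into $h_2$, and the operator $L_\varepsilon$ of $h^\vee$ into the operator $L_{i\varepsilon}$ of $h$. Hence $g_{h^\vee}(t)=g_h(-t)$.

Now consider $t^dZ_h(t)$ on $\operatorname{Re}t>0$, $g_h(t)$ on $|t|<T$, and $(-t)^dZ_{h^\vee}(-t)$ on $\operatorname{Re}t<0$. These three holomorphic functions agree on their overlaps, which proves (b). ∎

## 7. Proofs of Theorem 4 and Corollary 5

The idea is to realize the spectra of $H$ and $-H^\vee$, where $H^\vee=(h^\vee)^w$, as the spectrum of one first-order system on a circle. Write
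$$H=M_0(a^\dagger a+\tfrac12)+Ma^{\dagger2}+M^*a^2+h_0 .$$
Then $H^\vee$ is obtained by exchanging $M$ and $M^*$ and changing the sign of $h_0$. It is again a matrix oscillator. Put
$$B(\varphi)=M_0+Me^{2i\varphi}+M^*e^{-2i\varphi}=h_2(\sqrt2\cos\varphi,-\sqrt2\sin\varphi)>0 .$$
In polar coordinates, $T_*=\int_0^{2\pi}\|B(\varphi)\|^{-1}d\varphi$.

On smooth $\mathbb C^N$-valued functions with $f(\varphi+2\pi)=-f(\varphi)$, define
$$\mathcal L=-iB(\varphi)\partial_\varphi+B_0(\varphi),\qquad B_0=h_0+\tfrac12(Me^{2i\varphi}-M^*e^{-2i\varphi}).$$

**Lemma 7.** *The eigenvalues of $\mathcal L$, counted with algebraic multiplicity, are those of $H$ together with those of $-H^\vee$.*

*Proof.* For $\nu\in\mathbb Z+\frac12$ and $u\in\mathbb C^N$,
$$\mathcal L(e^{i\nu\varphi}u)=e^{i\nu\varphi}\Big[\nu M_0+h_0+(\nu+\tfrac12)Me^{2i\varphi}+(\nu-\tfrac12)M^*e^{-2i\varphi}\Big]u .$$
Write $\nu=\pm(n+\frac12)$ with $n\ge0$. The modes with $n$ even span a closed invariant subspace $\mathcal V$, because the coefficients leading out of it vanish at $\nu=\pm\frac12$.

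Rescale the modes by $w_n$, where $w_0=w_1=1$ and $w_{n+2}=w_n\sqrt{(n+1)/(n+2)}$. This preserves rapid decay of the coefficients. Up to sign, the off-diagonal factors become $\sqrt{(n+1)(n+2)}$ and $\sqrt{n(n-1)}$. These are the matrix entries of $a^{\dagger2}$ and $a^2$ in the Hermite basis.

Thus $\mathcal L$ acts on $\mathcal V$ as $H\oplus(-H^\vee)$ acts on even Schwartz functions. It acts on the quotient by $\mathcal V$ as $H\oplus(-H^\vee)$ acts on odd Schwartz functions.

For each $\lambda$, self-adjointness and (E) split $\mathcal V$ into the $\lambda$-eigenspace and an invariant complement on which $\mathcal L-\lambda$ is bijective. Hence every generalized eigenvector in the quotient lifts to a generalized eigenvector of $\mathcal L$. So the multiplicities add. ∎

Denote these real eigenvalues by $\lambda_j$. Let $\mathcal M(\lambda)$ be the monodromy over $[0,2\pi]$ of
$$f'=iB^{-1}(\lambda-B_0)f,\tag{14}$$
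and put $\mathcal D(\lambda)=\det(I+\mathcal M(\lambda))$. This function is entire of exponential type. It is the characteristic determinant of $\mathcal L$, so its zeros are the eigenvalues, with orders equal to their algebraic multiplicities [18]. Hadamard's factorization theorem gives
$$\Phi(\lambda):=-(\log\mathcal D)''(\lambda)=\sum_j(\lambda-\lambda_j)^{-2}.$$

There is a constant $c$ such that, for $2\operatorname{Im}\lambda\ge c$, solutions of (14) satisfy
$$\langle Bf,f\rangle'\le(c-2\operatorname{Im}\lambda)|f|^2\le(c-2\operatorname{Im}\lambda)\|B\|^{-1}\langle Bf,f\rangle .$$
Hence $\|\mathcal M(\lambda)\|\le Ce^{-T_*\operatorname{Im}\lambda}$. By Cauchy's inequality, $\log\mathcal D$ and its first two derivatives obey the same bound for large $\operatorname{Im}\lambda$. Since the $\lambda_j$ are real, we get
$$|\Phi(\lambda)|\le Ce^{-T_*|\operatorname{Im}\lambda|}\qquad\text{for large }|\operatorname{Im}\lambda|.\tag{15}$$

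**Continuation up to $\pm iT_*$.** Let $\chi\in C_c^\infty(0,T_*)$ and $T'=\max\operatorname{supp}\chi$. Put
$$\psi(\lambda)=i\int\tau^{-1}\chi(\tau)e^{-i\tau\lambda}d\tau .$$
For every $k$ we have $|\psi(\lambda)|\le C_k(1+|\lambda|)^{-k}e^{T'|\operatorname{Im}\lambda|}$. For $y>0$, Cauchy's formula and dominated convergence give
$$\sum_j\psi'(\lambda_j)=\frac1{2\pi i}\Big(\int_{\mathbb R-iy}-\int_{\mathbb R+iy}\Big)\psi(\lambda)\Phi(\lambda)\,d\lambda .$$
By (15), the right side tends to $0$ as $y\to\infty$. On the other hand, Lemma 7 and (4) give
$$\sum_j\psi'(\lambda_j)=\lim_{\delta\downarrow0}\int\chi(\tau)\big[Z_h(\delta+i\tau)-Z_h(-\delta+i\tau)\big]\,d\tau .$$

Near the imaginary axis, $|Z_h(t)|\le|Z_h(\operatorname{Re}t)|=O(|\operatorname{Re}t|^{-1})$. So $Z_h$ has distributional boundary values from both sides, and we have shown that they agree on $i(0,T_*)$. By the one-variable edge-of-the-wedge theorem [19, §3.1], $Z_h$ is holomorphic across this segment. Complex conjugation handles $i(-T_*,0)$.

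**Sharpness.** Suppose the largest eigenvalue of $B(\varphi)$ is always simple. Complex vector bundles over a circle are trivial, so there is a smooth periodic unitary matrix $\mathcal U(\varphi)$ whose first column spans the top eigenspace.

In (14) put $\lambda=iy$ and $f=\exp\big(-y\int_0^\varphi\|B\|^{-1}\big)\,\mathcal Ug$. Then
$$g'=\Big[-y\begin{pmatrix}0&0\\0&B_1(\varphi)\end{pmatrix}+B_2(\varphi)\Big]g,$$
where $B_1\ge\delta>0$ and $B_2$ does not depend on $y$. Write $g=(g_1,g_2)$ in the same blocks, with $|g(0)|\le1$.

Gronwall's inequality bounds $g$ on $[0,2\pi]$ uniformly in $y\ge1$. The second row then gives $g_2=O(e^{-\delta y\varphi}+y^{-1})$. The first row gives
$$g_1(2\pi)=c_*g_1(0)+O(y^{-1}),\qquad c_*=\exp\int_0^{2\pi}(B_2)_{11}\,d\varphi\ne0 .$$
Therefore
$$\log\mathcal D(iy)=\operatorname{tr}\mathcal M(iy)+O(e^{-2T_*y})\sim c_*e^{-T_*y}\qquad(y\to\infty).\tag{16}$$

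Let $\gamma$ run along rays from $e^{3\pi i/4}\infty$ to $0$ and on to $e^{\pi i/4}\infty$. For large $y$, termwise integration using (4) gives
$$\Phi(iy)=\int_\gamma e^{iyt}\,tZ_h(t)\,dt .$$
The right ray contributes the eigenvalues of $H$, and the left ray those of $-H^\vee$.

Suppose the radius of convergence of $tZ_h(t)$ exceeded some $R>T_*$. Since $Z_h$ grows at most exponentially along the rays, we could translate $\gamma$ to $\gamma+iR$. This would give $\Phi(iy)=O(e^{-Ry})$. But $\Phi(iy)=\partial_y^2\log\mathcal D(iy)$, so integrating twice from $+\infty$ would give $\log\mathcal D(iy)=O(e^{-Ry})$. This contradicts (16), and Theorem 4 is proved. ∎

*Proof of Corollary 5.* By Theorem 3, $Z_Q(t)=\sum_{l\ge-1}c_lt^l$ near $0$. Since $Q>0$, we have
$$\Gamma(s)\zeta_Q(s)=\int_0^\infty t^{s-1}Z_Q(t)\,dt\qquad(\operatorname{Re}s>1).$$
The continuation of the right side has residue $c_l$ at $s=-l$. Hence $c_{-1}=\operatorname{Res}_{s=1}\zeta_Q$, and $c_l=(-1)^l\zeta_Q(-l)/l!$ for $l\ge0$.

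For the NCHO, $B(\varphi)=\operatorname{diag}(\alpha,\beta)-\sigma_y\sin2\varphi$. Its eigenvalues are
$$\tfrac12\Big(\alpha+\beta\pm\sqrt{(\alpha-\beta)^2+4\sin^22\varphi}\Big).$$
They are distinct when $\alpha\ne\beta$, so Theorem 4 gives the stated radius. ∎
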